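# Time-graph Cauchy problems from one Fourier series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Hussein–Mugnolo theorem on parabolic equations whose time variable lives on a metric graph. Earlier proofs import de Simon's maximal regularity theorem and the theory of trace spaces. We replace both by one application of Parseval's identity to the problem $u'=Gu+f$, $u(0)+u(1)=x$. Used once for a self-adjoint operator and once for the given generator, it leaves only a linear equation for the initial value.

## 1. The theorem

Consider a finite graph with edges $(0,a_j)$, $j=1,\dots,n$. Edge $j$ carries a complex Hilbert space $X_j$ and a closed, densely defined operator $A_j$ such that $-A_j$ is sectorial of angle less than $\pi/2$. This means that, for some $\delta>0$, the operators $\lambda(\lambda-A_j)^{-1}$ exist and are uniformly bounded for $\lambda\ne0$ with $|\arg\lambda|\le\pi/2+\delta$. The $A_j$ need not be injective. Put

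$$
X=\bigoplus_j X_j,\qquad D=\bigoplus_j D(A_j),\qquad V=[X,D]_{1/2},\qquad T=\bigoplus_j e^{a_jA_j},
$$

where $D$ has the graph norm and $V$ is the complex interpolation space. In [HM], $X$ and $V$ are called $\mathcal K$ and $\mathcal K_A$. An operator $B\in\mathcal L(X)$ couples the edges:

$$
\psi_j'=A_j\psi_j+f_j\ \text{ on }(0,a_j),\qquad
\big(\psi_j(0)\big)_j-B\big(\psi_j(a_j)\big)_j=g. \tag{P}
$$

**Theorem** ([HM, Theorem 6.6]). *Suppose that $BV\subset V$ and that $I-BT:V\to V$ is bijective. Then $I-BT$ has an inverse $N\in\mathcal L(X)$. For all $g\in V$ and $f_j\in L^2(0,a_j;X_j)$, problem* (P) *has exactly one solution with*

$$
\psi_j\in H^1(0,a_j;X_j)\cap L^2(0,a_j;D(A_j)),\qquad j=1,\dots,n.
$$

*It is given by*

$$
\psi_i(t)=e^{tA_i}(Ng)_i+\int_0^te^{(t-s)A_i}f_i(s)\,ds
+\sum_j\int_0^{a_j}e^{tA_i}(NB)_{ij}\,e^{(a_j-s)A_j}f_j(s)\,ds. \tag{1}
$$

*Moreover, with $C$ independent of $f$ and $g$,*

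$$
\sum_j\big(\|\psi_j\|_{H^1}+\|A_j\psi_j\|_{L^2}\big)\le C\Big(\sum_j\|f_j\|_{L^2}+\|g\|_V\Big). \tag{2}
$$

The two integral kernels in (1) are the parts $r_0$ and $r_1$ of the Green's function in [HM]. That paper also assumes that $B$ and $(I-BT)^{-1}$ are bounded on $V$. This is automatic, and we do not use it.

## 2. Previous proofs, and what is new

Hussein and Mugnolo construct the Green's function and check that it gives a right inverse. They pass to the adjoint problem to see that it gives a left inverse, and then treat $g\ne0$ separately.

The simplest earlier route I know is that of Arendt and Sauter [AS, Proposition 2.10], who solve directly for the initial value. They treat one interval and $g=0$, but the adaptation to (P) is immediate.

Both routes rely on the following imported results.

1. De Simon's theorem [dS]: the problem $u'=Au+f$, $u(0)=0$ has maximal $L^2$-regularity.
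2. The trace theorem: the endpoint values of functions in $H^1(X)\cap L^2(D)$ form the real interpolation space $(X,D)_{1/2,2}$ [Lu, Proposition 1.2.10].
3. The description of that space as $\{x:Ae^{\cdot A}x\in L^2(0,1;X)\}$ [Lu, Proposition 2.2.2].
4. The equality $(X,D)_{1/2,2}=[X,D]_{1/2}$ for Hilbert spaces.

One can shorten this list by using the Hilbert space trace theorem of Lions and Magenes [LM, Chapter 1]. Three separate arguments then remain: maximal regularity, a trace estimate, and the construction of a function with prescribed trace.

**What is new is a proof in which these three arguments are one.** We expand in antiperiodic Fourier series and keep the boundary term $x=u(0)+u(1)$. This gives a solvability criterion that does not involve $f$ (Lemma 1). The criterion therefore describes all possible boundary terms, so it is the same for all operators with domain $D$ to which the lemma applies. We evaluate it for a self-adjoint operator, where it is a scalar sum, and apply it to $A$.

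None of results 1–4 is assumed. There is no Fourier transform on the line, extension operator, approximation by smooth functions, real interpolation or adjoint problem.

Several ingredients are known. Fourier series were used for periodic maximal regularity by Arendt and Bu [AB], and for more general periodicity conditions by Denk and Nau [DN]. Haraux [Ha] exploits the fact that antiperiodicity avoids the kernel of the linear part. The auxiliary self-adjoint operator is that of [LM]. Condition (ii) below is a discrete relative of the classical resolvent description of interpolation spaces [Lu, §2.2]. The last step, solving for $u(0)$, is the standard one used in [HM] and [AS].

## 3. The proof

### Notation and background

Replace $\psi_j$, $A_j$, $f_j$ by $\psi_j(a_j\,\cdot)$, $a_jA_j$, $a_jf_j(a_j\,\cdot)$. This preserves $T$, the hypotheses and formula (1), and it changes all norms to equivalent ones. So assume that every $a_j=1$, and put

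$$
A=\bigoplus_jA_j,\qquad L^2=L^2(0,1;X),\qquad E=H^1(0,1;X)\cap L^2(0,1;D).
$$

Then $T=e^A$, and (P) asks for $u\in E$ with

$$
u'=Au+f,\qquad u(0)-Bu(1)=g. \tag{3}
$$

Besides the spectral theorem and the closed graph theorem, we use three textbook facts.

* **Parseval.** Let $\Omega=\{(2k+1)\pi i:k\in\mathbb Z\}$ and $\hat u(\lambda)=\int_0^1e^{-\lambda t}u(t)\,dt$. For every Hilbert space $H$, the map $u\mapsto\hat u$ is unitary from $L^2(0,1;H)$ onto $\ell^2(\Omega;H)$. We use $H=X$ and $H=D$.
* **The semigroup** [EN, §II.4.a]. The family $e^{tA}$ is strongly continuous for $t\ge0$ and commutes with $A$ on $D$. For $t>0$ it maps $X$ into $D$ and is $C^1$ in operator norm, with derivative $Ae^{tA}$.
* **The space $V$.** The self-adjoint operator $S=(I+A^*A)^{1/2}\ge I$ has domain $D$, and $\|Sy\|^2=\|y\|^2+\|Ay\|^2=\|y\|_D^2$. One has $V=D(S^{1/2})$. This is the definition of $V$ in [LM]. The Appendix checks that it agrees with complex interpolation.

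Write $\gamma u=u(0)+u(1)$. Since $e^{-\lambda}=-1$ on $\Omega$, integration by parts gives

$$
\widehat{u'}(\lambda)=\lambda\hat u(\lambda)-\gamma u
\qquad\big(u\in H^1(0,1;X),\ \lambda\in\Omega\big). \tag{4}
$$

Call $G\in\mathcal L(D,X)$ *admissible* if $R_\lambda=(\lambda-G)^{-1}$ exists for every $\lambda\in\Omega$ and

$$
\sup_{\lambda\in\Omega}\|R_\lambda\|_{\mathcal L(X,D)}<\infty .
$$

The operator $A$ is admissible, because $\lambda R_\lambda$ is uniformly bounded, $|\lambda|\ge\pi$, and $AR_\lambda=\lambda R_\lambda-I$. The operator $-S$ is admissible, because $\|S(\lambda+S)^{-1}\|\le1$.

### One computation

**Lemma 1.** *Let $G$ be admissible and let $x\in X$. The following are equivalent.*

(i) *$x=\gamma u$ for some $u\in E$.*

(ii) *$\sum_{\lambda\in\Omega}\|R_\lambda x\|_D^2<\infty$.*

(iii) *For every $f\in L^2$ there is $u\in E$ with $u'=Gu+f$ and $\gamma u=x$.*

*Any solution in* (iii) *satisfies*

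$$
\hat u(\lambda)=R_\lambda\hat f(\lambda)+R_\lambda x. \tag{5}
$$

*Proof.* Taking Fourier coefficients in $u'=Gu+f$ and using (4) gives (5). By admissibility and Parseval, the first term on the right of (5) lies in $\ell^2(\Omega;D)$ for every $f\in L^2$.

(i)⇒(ii). Apply (5) with $f=u'-Gu$, and note that $\hat u\in\ell^2(\Omega;D)$.

(ii)⇒(iii). Define $u\in L^2(0,1;D)$ by (5). Let $v\in H^1(0,1;X)$ be the primitive of $Gu+f$ whose constant of integration is chosen so that $\gamma v=x$. By (4) and (5),

$$
\lambda\hat v(\lambda)=G\hat u(\lambda)+\hat f(\lambda)+x=\lambda\hat u(\lambda).
$$

Since $0\notin\Omega$, we get $u=v$. Thus $u\in E$, $u'=Gu+f$ and $\gamma u=x$.

(iii)⇒(i) is trivial. ∎

### Using it twice

Condition (i) does not mention $G$, so we may change $G$ between two uses of the lemma.

**Lemma 2.**

(a) *If $u\in E$, then $u(0),u(1)\in V$.*

(b) *For every $f\in L^2$ there is $w\in E$ with $w'=Aw+f$.*

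(c) *For every $c\in V$, the function $h(t)=e^{tA}c$ belongs to $E$ and satisfies $h'=Ah$.*

*Proof.* First take $G=-S$. Let $\mu_x$ be the spectral measure of $S$ at $x$, which lives on $[1,\infty)$. The sum in (ii) equals

$$
\int\sum_{k\in\mathbb Z}\frac{s^2}{s^2+(2k+1)^2\pi^2}\,d\mu_x(s)=\int\frac s2\tanh\frac s2\;d\mu_x(s),
$$

by the partial fraction expansion of $\tanh$. It is finite exactly when $\int s\,d\mu_x<\infty$, that is, when $x\in D(S^{1/2})=V$. Hence

$$
\gamma E=V.
$$

This gives (a), because $u(0)=\gamma\big((1-t)u\big)$ and $u(1)=\gamma(tu)$.

Now take $G=A$. Statement (b) is (iii) with $x=0$.

For (c), note that $-e^{-\lambda t}e^{tA}R_\lambda c$ is a primitive of $e^{-\lambda t}h(t)$. Therefore $\hat h(\lambda)=R_\lambda(c+Tc)$. Since $Tc\in D\subset V$, the vector $x=c+Tc$ lies in $V=\gamma E$. By (5), $h$ has the same Fourier coefficients as the solution in (iii) for this $x$ and $f=0$. So $h$ is that solution. ∎

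### Proof of the Theorem

*The inverse.* The operator $BT$ maps $X$ into $V$. So the kernel of $I-BT$ in $X$ lies in $V$, and is zero. Given $y\in X$, choose $v\in V$ with $(I-BT)v=BTy$. Then $(I-BT)(y+v)=y$. Thus $I-BT$ is bijective on $X$. Its inverse $N$ is bounded, and $NV=V$ by hypothesis.

*Existence.* Take $w$ from Lemma 2(b) and put

$$
c=N\big(g-w(0)+Bw(1)\big),\qquad u(t)=w(t)+e^{tA}c.
$$

By Lemma 2(a), $c\in V$. By Lemma 2(c), $u\in E$ and $u'=Au+f$. Finally,

$$
u(0)-Bu(1)=w(0)-Bw(1)+(I-BT)c=g.
$$

*Uniqueness and the formula.* Let $u\in E$ solve (3). On $[0,t)$, the function $s\mapsto e^{(t-s)A}u(s)$ is locally $H^1$, with derivative $e^{(t-s)A}f(s)$. It is continuous on $[0,t]$, so

$$
u(t)=e^{tA}u(0)+\int_0^te^{(t-s)A}f(s)\,ds. \tag{6}
$$

Inserting the value at $t=1$ into the boundary condition gives

$$
u(0)=Ng+NB\int_0^1e^{(1-s)A}f(s)\,ds. \tag{7}
$$

Equations (6) and (7) determine $u$. Written in components, they are (1).

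*The estimate.* By (6) and (7), the linear map $(f,g)\mapsto u$ is bounded from $L^2\times V$ to $L^2$. It takes values in the Banach space $E$, which embeds continuously in $L^2$. By the closed graph theorem it is bounded into $E$. This is (2). ∎

## 4. Remarks

**The classical theorems are consequences.** The case $B=0$ is de Simon's $L^2$ theorem on a bounded interval, with initial values in $V$. Parts (a) and (c) of Lemma 2 show that $\{u(0):u\in E\}=V$.

**The bijectivity hypothesis is necessary**, as is also shown in [AS]. By (6) and Lemma 2, the solutions of $u'=Au$ in $E$ are exactly the functions $e^{tA}c$ with $c\in V$. For these, the boundary condition reads $(I-BT)c=g$. So if $BV\subset V$, unique solvability for all $g\in V$ forces $I-BT$ to be bijective on $V$.

**Scope.** The argument uses Parseval's identity and belongs to the Hilbert space setting of the Theorem. It does not reprove the separate $L^p$ variant for UMD spaces in [HM].

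## Appendix: the two definitions of $V$ agree

This standard argument involves only the pair $(X,D)$. By definition, $[X,D]_{1/2}$ consists of the values $F(1/2)$, where:

* $F$ is a bounded continuous $X$-valued function on $0\le\operatorname{Re}z\le1$, holomorphic in the interior;
* $\tau\mapsto F(1+i\tau)$ is bounded and continuous into $D$.

The norm of $x$ is the infimum, over such $F$ with $F(1/2)=x$, of

$$
K(F)=\sup_{\tau\in\mathbb R}\max\big\{\|F(i\tau)\|,\ \|SF(1+i\tau)\|\big\}.
$$

If $x\in D(S^{1/2})$, then $F(z)=S^{-z}S^{1/2}x$ is such a function, with $F(1/2)=x$ and $K(F)=\|S^{1/2}x\|$.

Conversely, let $F$ be given and let $P_m=\mathbf 1_{[1,m]}(S)$. The function $S^zP_mF(z)$ is bounded and continuous on the strip, and holomorphic inside. Its norm is at most $K(F)$ on both boundary lines. The three-lines theorem gives $\|S^{1/2}P_mF(1/2)\|\le K(F)$. Letting $m\to\infty$ shows that $F(1/2)\in D(S^{1/2})$ and $\|S^{1/2}F(1/2)\|\le K(F)$. ∎
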